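\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Herm}{\operatorname{Herm}}

\title{The Exact Size of Separable Propositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In convex quantum logic, a state is separable exactly when it lies in a polytope which can be rebuilt from its two partial traces. We determine how large this polytope has to be. On $\C^d\otimes\C^d$, for all sufficiently large $d$, the answer is $d^4-4d^2+3$ vertices for each partial trace. This is also the largest number of product states, pure or mixed, that a separable state can require. The previously known bounds were about $d^3/4$ and $d^4$. On $\C^m\otimes\C^n$ the number is $(m^2-2)(n^2-2)-1$, when $m$ and $n$ are large and have bounded ratio. The upper bound uses the local linear group and a degree argument. The lower bound uses entanglement witnesses with finitely many zeros, which we construct by means of an equidistribution theorem for lattices.
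\end{abstract}

\begin{center}
\small\em Key words: separable states, convex quantum logic, Carath\'eodory number
\end{center}

\section{Introduction}

Holik, Massri and Ciancaglini \cite{HMC} take the convex sets of states of a quantum system as its propositions. For a compound system they define a map $\tau$, which takes partial traces, and a map $\Lambda$, which forms mixtures of products. They characterize entanglement by showing that a state is separable if and only if it belongs to a proposition fixed by $\Lambda\circ\tau$. That proposition can be taken to be a polytope, a point developed in \cite{HP}.

The criterion does not say how large the polytope must be. This is governed by the \emph{length} of the state, the least number of pure product states of which it is a mixture. The problem of finding the largest length goes back to \cite{Horodecki,DTT}. To our knowledge, the only bipartite systems for which it has been solved are $2\otimes2$ and $2\otimes3$.

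In this work we solve it for all large systems whose two dimensions are comparable. The answer on $\C^m\otimes\C^n$ is
\[
(m^2-2)(n^2-2)-1 .
\]
It is the dimension of the space of Hermitian operators minus the dimension of the group of invertible local transformations, scalings included. As a consequence the criterion of \cite{HMC} acquires an optimal finite form.

In section \ref{s:review} we recall the lattice maps and fix notation. Section \ref{s:limits} discusses the known bounds, states the theorem, and lists the properties of the witnesses that we need. In section \ref{s:down} we prove the upper bound by going down through faces of the separable cone. Section \ref{s:block} studies a small system of bilinear equations. In section \ref{s:up} we go up from many copies of that system to a witness, which gives the lower bound. Section \ref{s:conclusions} compares the method with earlier ones and says what remains open.

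\section{Separable States and Invariant Propositions}\label{s:review}

Let $m\le n$. Let $\mathcal C_1$, $\mathcal C_2$ and $\mathcal C$ be the sets of states on $\C^m$, $\C^n$ and $\C^m\otimes\C^n$. Following \cite{HMC}, for convex sets $C_i\subseteq\mathcal C_i$ and $S\subseteq\mathcal C$ put
\begin{gather*}
\Lambda(C_1,C_2)=\operatorname{conv}\{\rho_1\otimes\rho_2:\rho_i\in C_i\},\\
\tau(S)=(\tau_1(S),\tau_2(S))=(\operatorname{tr}_2S,\operatorname{tr}_1S).
\end{gather*}

\begin{definition}
A nonempty convex set $S\subseteq\mathcal C$ is an \emph{invariant proposition} if $\Lambda\circ\tau(S)=S$.
\end{definition}

Since $\tau\circ\Lambda$ is the identity on pairs of nonempty convex sets, the invariant propositions are the nonempty sets $\Lambda(C_1,C_2)$.

Write $\mathcal A$ for the real space of Hermitian operators on $\C^m\otimes\C^n$, and $X$ for the set of pure product states.

\begin{definition}
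The \emph{length} $\ell(\rho)$ of an element of the convex cone over $X$ is the least number of points of $X$ of which it is a nonnegative combination. The largest length is $L(m,n)$.
\end{definition}

The group $G=PGL_m(\C)\times PGL_n(\C)$ acts linearly on $\mathcal A$ by $\rho\mapsto(A\otimes B)\rho(A\otimes B)^\dagger$, where $\det A=\det B=1$. After normalization it acts on $X$. We regard $G$ as a real group, with Lie algebra $\mathfrak g$, and put
\[
N=\dim\mathcal A=m^2n^2,\qquad \gamma=\dim G=2m^2+2n^2-4 .
\]
Thus $N-\gamma=(m^2-2)(n^2-2)$.

We identify a functional $W\in\mathcal A^*$ with the corresponding Hermitian form in $x\otimes y$. A \emph{witness} is a functional which is nonnegative on $X$. Its \emph{zeros} are the points of $X$ where it vanishes. If $p$ is a zero and $\xi\in\mathfrak g$, then $W(e^{t\xi}p)$ has a minimum at $t=0$. Hence
\begin{equation}\label{e:der}
W\circ\xi\ \text{ vanishes at every zero of }W .
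\end{equation}

\section{The Limits of Carath\'eodory's Bound}\label{s:limits}

The general bounds in the literature are
\[
\Big\lceil\frac{m^2n^2}{2m+2n-3}\Big\rceil\le L(m,n)\le m^2n^2 .
\]
The upper one is Carath\'eodory's theorem \cite{Horodecki}, and it is still the bound quoted in recent work \cite{VM}. The lower one comes from counting parameters \cite{Lockhart,CD}. It is known that $L(2,2)=4$ \cite{STV,Wootters} and $L(2,3)=6$ \cite{CD2}. Ha and Kye \cite{HK} showed that $L(3,3)\ge10$, so the parameter count is not always sharp. Semidefinite lower bounds for individual states are given in \cite{GLS}. In \cite[Section 8.6]{HHMS} it is suggested that one could do much better than $m^2n^2$. The following theorem says exactly how much can be saved.

\begin{theo}\label{t:main}
Put $L_0=(m^2-2)(n^2-2)-1$, with $m\le n$.
\begin{enumerate}
\item[(a)] If $m^2n\ge8(m^2+n^2)$, for instance if $m=n\ge16$, then $L(m,n)\le L_0$. A state is then separable if and only if it lies in an invariant proposition $S$ such that $\tau_1(S)$ and $\tau_2(S)$ are polytopes with at most $L_0$ vertices each.
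\item[(b)] For every $\kappa\geq1$ there is $m_0$ such that $L(m,n)=L_0$ whenever $m_0\le m\le n\le\kappa m$. More precisely, some separable state $\rho$ is not a mixture of fewer than $L_0$ product states, pure or mixed. For every invariant proposition $S$ containing $\rho$, both $\tau_1(S)$ and $\tau_2(S)$ have at least $L_0$ extreme points.
\end{enumerate}
\end{theo}

The second sentence of (a) follows from the first by the construction of \cite{HMC}: apply $\Lambda$ to the convex hulls of the factors in a shortest decomposition. For (b) we look for witnesses of the following kind.

\begin{definition}
A witness is \emph{rigid} if
\begin{enumerate}
\item it has finitely many zeros, and
\item its zeros span a subspace of $\mathcal A$ of dimension $L_0=N-\gamma-1$.
\end{enumerate}
\end{definition}

\begin{prop}\label{p:reduce}
If there is a rigid witness, then there is a state with the properties listed in Theorem \ref{t:main}(b).
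\end{prop}

\begin{proof}
Let $W$ be rigid. The cone over its zeros has dimension $L_0$. So it contains a state $\rho$ outside the finitely many subspaces spanned by fewer than $L_0$ zeros.

If $\rho_1\otimes\rho_2$ occurs in a decomposition of $\rho$, then $W$ vanishes at every $x\otimes y$ with $x$ in the range of $\rho_1$ and $y$ in the range of $\rho_2$. By finiteness, $\rho_1\otimes\rho_2$ is pure and is a zero. Hence every decomposition uses at least $L_0$ different zeros.

Two different zeros have no factor in common. Indeed, for fixed $x$ the form $W(x\otimes\cdot)$ is positive semidefinite, and two zeros would give a projective line of zeros. So if $\rho\in\Lambda(C_1,C_2)$, each $C_i$ contains at least $L_0$ pure states, and these are extreme points of $C_i$.
\end{proof}

\section{The Upper Bound (Going Down)}\label{s:down}

In this section we assume $m^2n\ge8(m^2+n^2)$, so that $m^2n>4\gamma+2$.

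\begin{lem}\label{l:small}
Each of the following numbers is at most $N-m^2n$:
\begin{enumerate}
\item[(a)] the dimension spanned by the points of $X$ fixed by an element $g\ne1$ of $G$;
\item[(b)] the dimension of the fixed space $\mathcal A^H$ of a nontrivial compact subgroup $H$;
\item[(c)] the size of a linearly independent family $(p_j)$ in $X$, if there are $g_r\to\infty$ in $G$ and $p_{j,r}\to p_j$ in $X$ such that $(g_rp_{j,r})_j$ converges to a linearly independent family.
\end{enumerate}
\end{lem}

\begin{proof}
Take proper subspaces of $\C^m$ whose dimensions add up to at most $m$. The product states whose first factor lies in one of them span a space of dimension at most $m(m-1)n^2\le N-m^2n$. For the second factor the bound is $m^2n(n-1)=N-m^2n$.

Applied to eigenspaces, this gives (a). In (c), after rescaling and passing to a subsequence, one component of $g_r$ converges to a nonzero singular matrix $A$. For each $j$, either the corresponding factor of $p_j$ lies in $\ker A$, or that of $\lim g_rp_{j,r}$ lies in the range of $A$. Apply the bound to these two subspaces.

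In (b) we may assume that $H$ is unitary. A nonscalar unitary $A\otimes B$ has eigenspaces of dimension at most $mn-m$. Its commutant therefore has dimension at most $mn(mn-m)$.
\end{proof}

Suppose, for a contradiction, that $\ell(\rho)\ge N-\gamma$ for some separable $\rho$.

\subsection{Removing Product States}

A \emph{stage} consists of a closed semialgebraic set $E\subseteq X$, a closed connected semialgebraic subgroup $H\subseteq G$ which preserves $E$, and an element $\sigma$ of the convex cone $F$ over $E$. Put $U=\operatorname{span}E$, $d=\dim U$ and $h=\dim H$. Let $i$ be the number of product states which have been subtracted from $\rho$ to obtain $\sigma$. We start from $(X,G,\rho)$ and use two moves.

\begin{itemize}
\item \emph{Discard.} Remove a connected component of $E$, provided that $\sigma$ lies in the cone over the remaining ones.
\item \emph{Cut.} If $\sigma$ is on the boundary of $F$ in $U$, put $\sigma'=\sigma$. Otherwise choose $p\in E$, and $t>0$ such that $\sigma'=\sigma-tp$ is on that boundary. Choose a nonzero $W\in U^*$ which is nonnegative on $F$ and vanishes at $\sigma'$. Let $E'=E\cap\ker W$, and let $H'$ be the identity component of the stabilizer of $E'$ in $H$.
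\end{itemize}

As in \eqref{e:der}, $W\circ\xi$ vanishes on $E'$ for every $\xi$ in the Lie algebra $\mathfrak h$ of $H$. If $W\circ\xi\in\R W$, then $\xi\in\mathfrak h'$. Therefore
\begin{equation}\label{e:cut}
d-d'\ge1+h-h' .
\end{equation}
So no move increases $i+d$ or $i+d-h$. With Carath\'eodory's theorem we get, at every stage,
\begin{equation}\label{e:inv}
N-\gamma\le\ell(\rho)\le i+\ell(\sigma)\le i+d\le N-\gamma+h .
\end{equation}

Call a cut \emph{good} if it lowers $i+d$. By \eqref{e:inv} at most $\gamma$ good cuts can occur. We discard whenever we can. Otherwise we make a good cut if there is one, and any cut if there is none.

Call $\xi\ne0$ \emph{split} if its two components have real eigenvalues. A noncompact real algebraic group contains a unipotent one-parameter subgroup or a split torus. Since $H$ is the identity component of its Zariski closure, $\mathfrak h$ contains a split element unless $H$ is compact.

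\begin{lem}\label{l:good}
If some split $\xi\in\mathfrak h$ moves a point of $E$, then there is a good cut.
\end{lem}

\begin{proof}
Suppose that there is none. Then $\sigma$ is interior to $F$, and
\[
\phi(v)=\max\{W(v):W\in U^*,\ W\ge0\text{ on }F,\ W(\sigma)=1\}
\]
is comparable to the trace on $F$. Every maximizer at a point $p\in E$ defines a cut, with $t=1/\phi(p)$. This cut has $d-d'=1$, so $W\circ\xi=cW$ for some real $c$.

The maximizers at $p$ form a convex set, so they share the same $c$. By compactness, and because $\xi$ has finitely many eigenvalues, $c$ is a locally constant function of $p$. It follows that $\phi(e^{t\xi}p)=e^{ct}\phi(p)$. Thus $e^{-ct}e^{t\xi}p$ is bounded for $t\in\R$. The spectrum of $\xi$ on $\mathcal A$ is real, so $\xi p=cp$. Hence $\xi$ moves no point of $E$.
\end{proof}

\begin{lem}\label{l:stage}
Consider a stage with $h>0$. If $H$ is not compact, then $i\le\gamma$. If $H$ is compact, then $d-\dim U^H\ge m^2n-\gamma$.
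\end{lem}

\begin{proof}
The group $H$ is contained in all the earlier groups. Let $\xi\in\mathfrak h$ be split. All cuts are good until the first stage at which $\xi$ fixes $E$ pointwise. At such a stage Lemma \ref{l:small}(a) would give $i+d\le\gamma+N-m^2n$, against \eqref{e:inv}. So all cuts so far are good, and $i\le\gamma$.

If $H$ is compact, averaging gives an $H$-fixed point in the relative interior of each earlier cone. So each earlier cut has lowered $\dim U^H$. By Lemma \ref{l:small}(b), $i+\dim U^H\le N-m^2n$. Now use $i+d\ge N-\gamma$.
\end{proof}

\subsection{The Last Product State}

By Lemma \ref{l:stage}, $d>\gamma+1$ as long as $h>0$. The process cannot go on forever, so some cut leads from a stage $(E,H,\sigma)$ with $h>0$ to one with $h'=0$. At the latter stage \eqref{e:inv} is a chain of equalities.

Put $k=d'$. Comparing with \eqref{e:cut}, we find that the cut subtracted a point $p$, and that
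\[
d=k+1+h,\qquad \ell(\sigma)=k+1,\qquad i+1+k=N-\gamma .
\]
Moreover $\sigma'$ is a positive combination of a linearly independent tuple $\mathbf p^0\in(E')^k$. No discard is possible at $(E,H,\sigma)$.

Let $\Delta\subset\R^k$ be the probability simplex. Let $\mathbb S$ be the sphere of directions in $U/\R\sigma$, which has dimension $h+k-1$, and let $o\in\mathbb S$ be the direction of $-p$. Define
\[
\Phi:E^k\times\Delta\longrightarrow\mathbb S,\qquad \Phi(\mathbf p,c)=\text{the direction of }\sum_jc_jp_j .
\]
This is well defined because $\ell(\sigma)>k$. The equation $\Phi(\mathbf p,c)=o$ expresses $\sigma$ as a nonnegative combination of $p,p_1,\dots,p_k$. Such a decomposition is a shortest one. Hence
\begin{equation}\label{e:sol}
\Phi(\mathbf p,c)=o\ \Longrightarrow\ c\notin\partial\Delta\text{ and }\mathbf p\text{ is linearly independent.}
\end{equation}

\begin{lem}\label{l:degree}
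The map $(g,c)\mapsto\Phi(g\mathbf p^0,c)$ on $H\times(\Delta\setminus\partial\Delta)$ has nonzero degree over $o$.
\end{lem}

\begin{proof}
Projection along $\sigma$ identifies the rays of $\partial F$ with $\mathbb S$, and the ray of $\sigma'$ with $o$. The image of $(g,c)$ lies in the relative interior of the face $gF'$. Different faces have disjoint relative interiors, and the stabilizer of $F'$ in $H$ is finite. So the map is locally injective, and the preimage of $o$ is finite and nonempty. By invariance of domain the map is a local homeomorphism. Its domain is connected and orientable, so all local degrees have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Suppose first that $H$ is not compact. By Lemma \ref{l:stage}, $k\ge N-2\gamma-1>N-m^2n+1$. Take a split $\xi\in\mathfrak h$. Every component of $E$ contains a point fixed by $\xi$, because $e^{t\xi}p'$ converges in $X$ as $t\to\infty$, for every $p'$.

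Move the entries of $\mathbf p^0$, one at a time, along paths in $E$ towards such points. Stop at the first moment at which the tuple is linearly dependent. This moment exists by Lemma \ref{l:small}(a). Throughout the motion some $k-1$ entries are independent. By \eqref{e:sol} and Lemma \ref{l:small}(c), the solutions of $\Phi(g\mathbf p,c)=o$ therefore stay in a compact subset of $H\times(\Delta\setminus\partial\Delta)$. So the degree does not change. At the last moment there are no solutions, and this contradicts Lemma \ref{l:degree}.

Suppose now that $H$ is compact. Let $O_j$ be the component of $E$ containing $p^0_j$. By \eqref{e:sol} we have a linear functional
\[
H_h(O_1\times\dots\times O_k;\mathbb Q)\longrightarrow H_{h+k-1}(\mathbb S,\mathbb S\setminus o;\mathbb Q),\qquad\zeta\longmapsto\Phi_*(\zeta\times[\Delta]).
\]
It is nonzero by Lemma \ref{l:degree}. By the K\"unneth formula it is nonzero on some product of homogeneous classes. Let $I$ be the set of indices whose class has positive degree, so $|I|\le h$. The other classes are multiples of classes of arbitrary points. Thus, \emph{for every choice} of $p_j\in O_j$ with $j\notin I$, the equation $\Phi=o$ has a solution with the remaining entries in their own components. We draw two consequences.

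First, by \eqref{e:sol}, the components $O_j$ with $j\notin I$ are all different. So $E$ has at least $k-h$ components.

Second, let $\bar p_j\in U^H$ be the average of $p^0_j$ over $H$. Then $\sigma$ lies in the closed cone generated by $p$, the sets $O_j$ with $j\in I$, and the points $\bar p_j$ with $j\notin I$. Otherwise some functional would be nonnegative on this cone and negative at $\sigma$. It would be nonnegative at some $p_j\in O_j$ for each $j\notin I$, and that choice would have no solution. By Carath\'eodory's theorem at most $\dim U^H$ of the $\bar p_j$ are needed. So $\sigma$ lies in the cone over at most $1+h+\dim U^H$ components.

Since no discard is possible, $k-h\le1+h+\dim U^H$. This says that $d-\dim U^H\le3h+2\le3\gamma+2$, which contradicts Lemma \ref{l:stage}.
\end{proof}

\section{A Block of Bilinear Equations}\label{s:block}

Fix $b,b'\ge4$ and put $c=b+b'$. In this section a \emph{form} is a complex bilinear form in $x=(x_0,\dots,x_b)$ and $y=(y_0,\dots,y_{b'})$. We regard forms as functions on the chart $x_0=y_0=1$, which is $\C^c$.

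Let $q=(q_1,\dots,q_c)$ be generic forms. They have $\binom cb$ common zeros in $\mathbb P^b\times\mathbb P^{b'}$, all in the chart. Call this set $Z$. At each $a\in Z$ the Jacobian $J(a)$ of $q$ is invertible. Analytic continuation in $q$ produces every permutation of $Z$. This is the monodromy theorem for generic linear sections of an irreducible complex variety \cite[Chapter III, \S1]{ACGH}.

Let $\mathcal B$ be the space of restrictions of forms to $Z$, and let $\mathcal B^1\subset\mathcal B$ be the subspace of affine functions. A \emph{field} $\xi$ assigns a tangent vector $(\dot x,\dot y)$ of the chart to each point of $Z$. We write $\xi f$ for the derivative of $f$ along it.

\begin{lem}\label{l:fields}
For generic $q$ the following hold.
\begin{enumerate}
\item[(a)] The forms vanishing on $Z$ are the combinations of the $q_i$. In particular $\dim\mathcal B^1=c+1$.
\item[(b)] If $\xi f\in\mathcal B$ for every form $f$, then $\dot x$ is an affine function of $x$, and $\dot y$ is an affine function of $y$.
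\item[(c)] If in addition each $\xi q_i$ agrees on $Z$ with an affine function of $y$, then $\dot y=0$ and $\dot x_i=v_i+\delta x_i$ for $i\ge1$, with constants $v_i$ and $\delta$. The same holds with $x$ and $y$ exchanged. In particular $\xi=0$ if $\xi q$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal G$ be a vector bundle on $\mathbb P^b\times\mathbb P^{b'}$ such that
\[
H^{j-1}(\mathcal G(-j,-j))=0\qquad(2\le j\le c).
\]
By the Koszul resolution, every section of $\mathcal G$ which vanishes on $Z$ equals $\sum q_is_i$ with $s_i\in H^0(\mathcal G(-1,-1))$. The condition holds for $\mathcal O(1,1)$, and this gives (a).

It also holds for $\mathcal G=T_{\mathbb P^b}\boxtimes T_{\mathbb P^{b'}}$. For $j\ge2$, the bundle $T_{\mathbb P^b}(-j)$ can have cohomology only in degree $b$, or in degree $b-1$ when $j=b+1$. So a nonzero group needs $j-1\ge c-2$. But then $j>\max(b,b')+1$, and only the degree $c>j-1$ can occur.

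In (b), the hypothesis gives an endomorphism $\Theta$ of $\C^{b+1}\otimes\C^{b'+1}$ such that
\[
\Theta(x\otimes y)=\dot x\otimes y+x\otimes\dot y\quad\text{on }Z,
\]
where $\dot x_0=\dot y_0=0$. The class of $\Theta$ in $H^0(\mathcal G)=\mathfrak{pgl}_{b+1}\otimes\mathfrak{pgl}_{b'+1}$ vanishes on $Z$. Since $H^0(\mathcal G(-1,-1))=\C^{b+1}\otimes\C^{b'+1}$, we get $\Theta=\sum s_iq_i+A\otimes1+1\otimes B$. So on $Z$ we have $\dot x=Ax+\delta x$ and $\dot y=By-\delta y$, with $\delta=-(Ax)_0=(By)_0$. By (a), $\delta$ is constant. This proves (b).

In (c), write $\dot x=Ax$ and $\dot y=By$, where the rows with index $0$ vanish. By (a), the pair $(A|_{x_0=0},B)$ preserves the span of the forms $q_i|_{x_0=0}$. It suffices to show that only pairs of scalars do so, because then $B=0$. This is an open condition on the span, so one example is enough.

Take generic products $u_i\otimes v_i\in\C^b\otimes\C^{b'+1}$. The pair maps $u_i\otimes v_i$ into $u_i\otimes\C^{b'+1}+\C^b\otimes v_i$. Modulo this subspace the other $c-1$ products are independent, since $(b-1)b'\ge c-1$. So all the $u_i$ and $v_i$ are eigenvectors. As $c\ge\max(b+1,b'+2)$, both matrices are scalar.
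\end{proof}

For a form $f$, let $\lambda^f=df\,J^{-1}$. This is a row of $c$ functions on $Z$.

\begin{lem}\label{l:mult}
For generic $q$ and $f$, the functions $1,f,\lambda^f_1,\dots,\lambda^f_c$ are linearly independent on $Z$.
\end{lem}

\begin{proof}
One example suffices. Regard $x$ and $y$ as monic polynomials of degrees $b$ and $b'$. Choose distinct numbers $\beta_1,\dots,\beta_c,\beta,\beta'$, and take
\[
q_i=x(\beta_i)y(\beta_i),\qquad f=x(\beta)+x(\beta').
\]
The solutions are nondegenerate. They correspond to the subsets $I\subset\{1,\dots,c\}$ of size $b$, the roots of $x$ being the $\beta_i$ with $i\in I$. Put $w_i=\beta-\beta_i$ and $w'_i=\beta'-\beta_i$. Up to a nonzero factor independent of $I$, $\lambda_i^f$ is the derivative of $f$ with respect to the $i$th root of $xy$. So a linear relation reads
\[
x(\beta)\Big(k_0+\sum_{i\in I}\frac{k_i}{w_i}\Big)+x(\beta')\Big(k_0+\sum_{i\in I}\frac{k_i}{w'_i}\Big)=\text{constant}.
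\]

Exchanging $i\in I$ with $j\notin I$ multiplies the functions $x(\beta)$, $x(\beta')$ and $1$ by three different numbers, namely $w_j/w_i$, $w'_j/w'_i$ and $1$. Take four disjoint exchanges. For the first two apply the operators $\phi\mapsto\phi(\text{exchanged})-(w'_j/w'_i)\phi$, which together annihilate the second term. For the third apply the ordinary difference, which annihilates the constant. What remains is a nonzero multiple of $x(\beta)(\sum_Ik_i/w_i+\text{constant})$. The fourth exchange, which is arbitrary, shows that $k_i/w_i$ does not depend on $i$.

By symmetry neither does $k_i/w'_i$. So $k_1=\dots=k_c=0$. The same operators show that $f$ is not constant, so the relation is trivial.
\end{proof}

Let $\mathcal E$ be the span of $\mathcal B$ and of the functions $\lambda_i^f$ for all forms $f$. Its dimension $D$ is bounded by a polynomial in $b$ and $b'$.

\begin{lem}\label{l:split}
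If $|Z|\ge D^2+D$, then multiplication $\mathcal E\otimes\overline{\mathcal E}\to\C^Z$ is injective for $q$ in a dense open set.
\end{lem}

\begin{proof}
Choose a basis of $\mathcal E$ given by rational functions of $q$ and $a$, and let $v_a(q)\in\C^D$ be its value at $a$. By monodromy, any $D$ of these vectors are independent for generic $q$.

Take generic $q$ and $q'$. Choose a bijection $\pi$ between their solutions for which the span of the vectors $v_a(q)\otimes\overline{v_{\pi a}(q')}$ has the largest dimension. At most $D^2$ pairs generate this span. The other solutions can be matched in any way without enlarging it, and at least $D$ of them remain on each side. So the span is all of $\C^D\otimes\C^D$.

Continuing $q'$ along a suitable path, we may assume that $q$ and $q'$ lie in one small ball and that $\pi$ is the identity there. We obtain a nonzero minor which is holomorphic in $q$ and antiholomorphic in $q'$. Such a function cannot vanish on an open subset of the diagonal $q=q'$.
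\end{proof}

\section{Rigid Witnesses (Going Up)}\label{s:up}

We now take many blocks and add a few equations which couple them. The whole system is overdetermined, and we arrange that it has a prescribed family of extremely accurate approximate solutions. A sum of squares of the equations, slightly lowered, then vanishes once near each of these. The Lagrange multipliers at the zeros supply the independent directions needed for rigidity.

\subsection{The Equations}

We may assume that $\kappa$ is an integer. Fix a large integer $b$, depending only on $\kappa$, and put $R=b^3$. We use $4R$ \emph{species} $\alpha$. Their shapes $(b_\alpha,b'_\alpha)$ are
\[
(b,b),\quad(b+1,b),\quad(b,b+1),\quad(b,2\kappa b),
\]
each repeated $R$ times. Each species has its own generic equations $q_\alpha$, with the objects $Z_\alpha$, $\mathcal B_\alpha$, $\mathcal E_\alpha$ of section \ref{s:block}. Since $|Z_\alpha|\ge2^b$ exceeds any fixed polynomial in $b$, Lemma \ref{l:split} applies.

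The shapes generate $\mathbb Z^2$, and the interior of their cone contains the range $m\le n\le\kappa m$. So for large $m$ in this range we can write
\[
(m,n)=(1,1)+\sum_\alpha s_\alpha(b_\alpha,b'_\alpha),
\]
with integers $s_\alpha$ bounded below by a fixed positive multiple of $m$. Put $s=\sum s_\alpha$. By passing to subsequences, it is enough to construct rigid witnesses for all large $s$ along a sequence on which $s_\alpha/s\to w_\alpha>0$. From now on, constants do not depend on $s$.

Split the coordinates of $\C^m$ and $\C^n$, apart from $x_0$ and $y_0$, into $s_\alpha$ blocks of each species. All blocks share $x_0$ and $y_0$. Let $z_j$ denote the variables of block $j$, and write $j\in\alpha$ if its species is $\alpha$. Put $e=\max_\alpha(b_\alpha+1)(b'_\alpha+1)$, so that $R>2e$. Choose forms $f_\alpha=(f_{1\alpha},\dots,f_{e\alpha})$ for each species, and define
\[
g(z)=\sum_\alpha\frac1{s_\alpha}\sum_{j\in\alpha}f_\alpha(z_j)\in\C^e,\qquad Q(z)=\big(g(z),(q_\alpha(z_j))_j\big).
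\]

A \emph{configuration} is a family $a=(a_j)$ with $a_j\in Z_\alpha$ for $j\in\alpha$. Its \emph{type} is the family $\nu=(\nu_\alpha)$ of its empirical distributions on the sets $Z_\alpha$. Write $\av\phi_\alpha$ for the mean of $\phi$ under $\nu_\alpha$. Then $g(a)=\sum_\alpha\av{f_\alpha}_\alpha$, and this formula defines $g(\nu)$ for every family of probability distributions. For a row $\mu\in\C^e$ and $a\in Z_\alpha$ put
\[
\lambda(\mu,a)=-\mu\,df_\alpha(a)\,J(a)^{-1}.
\]

For generic data the following conditions hold.
\begin{enumerate}
\item[(C1)] For each $\alpha$, the $f_{l\alpha}$ and $1$ span all forms of that shape.
\item[(C2)] The $e$ vectors $(f_{l\alpha})_\alpha$ are independent in $\bigoplus_\alpha\mathcal B_\alpha/\mathcal B^1_\alpha$. Their span is preserved by multiplication with scalars $(\delta_\alpha)_\alpha$ only if all $\delta_\alpha$ are equal.
\item[(C3)] For generic $\mu$, the functions $1$, $g_l$ and $\av{\lambda_i(\mu,\cdot)}_\alpha$ of $\nu$ are linearly independent.
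\end{enumerate}
Condition (C1) is clear. For (C2), take one coordinate of each $\mathcal B_\alpha/\mathcal B_\alpha^1$. This gives more than $e$ covectors in general position on the span. They would be eigenvectors of a single matrix, with eigenvalues $\delta_\alpha$, and so that matrix is scalar. For an example satisfying (C3), take $f_{l\alpha}=t_{l\alpha}f^*_\alpha$ and $\mu=(1,0,\dots,0)$, where $f_\alpha^*$ is as in Lemma \ref{l:mult}, $t_{1\alpha}=1$, and $(t_{l\alpha})$ has rank $e$.

Let $\mathcal N$ be the polytope of families $\nu$ with $g(\nu)=0$. By (C2) and Lemma \ref{l:split}, its $2e+4R$ real equations, normalizations included, are independent. Choose a set $Z'$ of $2e+4R$ solutions on whose weights they are already independent. The conditions above do not involve the constant terms of $f$. We choose these terms so that $\mathcal N$ contains a point with support exactly $Z'$. Near this point, the weights outside $Z'$ are free nonnegative coordinates on $\mathcal N$.

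\subsection{The Limit of Many Blocks}

Let $\Omega$ be the space of multipliers $\omega=(\mu,(\lambda_j)_j)$, with one entry for each entry of $Q$. Put
\[
\omega\cdot Q=\mu\cdot g+\sum_\alpha\frac1{s_\alpha}\sum_{j\in\alpha}\lambda_j\cdot q_\alpha(z_j),\qquad
\|\omega\|^2=|\mu|^2+\sum_\alpha\frac1{s_\alpha}\sum_{j\in\alpha}|\lambda_j|^2 .
\]
We use the same weights for all families indexed by blocks.

Let $\Sigma$ be the group of permutations of the blocks within each species. For a set $T$ of \emph{marked} blocks, let $\Sigma_T$ be the subgroup which fixes each of them. Let $\mathcal V_T$ be the real space of $\Sigma_T$-invariant functions
\[
\Psi(z,\omega)=2\re\,\omega\cdot r(z)-K(\omega)-A(z).
\]
Here $r$ is a family of bilinear forms indexed like $Q$, $K$ is a Hermitian form on $\Omega$, and $A$ is a Hermitian form in $x\otimes y$.

Each $\Psi$ is a combination of averages of monomials over $\Sigma_T$-orbits. For large $s$ the list of orbits does not depend on $s$, so we identify the spaces $\mathcal V_T$ for different $s$. Substitute $z_j=a_j$ and $\lambda_j=\lambda(\mu,a_j)$, keep the marked values $a_T$ fixed, and let the type of $a$ converge to $\nu$. Each orbit average converges to the expectation obtained by sampling the unmarked blocks independently from $\nu$. Call the limit $\Psi^\infty(\nu,\mu,a_T)$. Let $\mathcal D_T$ be the space of these limits, regarded as functions of $\nu\in\mathcal N$, of $\mu$ with $|\mu|=1$, and of $a_T$.

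\begin{prop}\label{p:rank}
$\dim\mathcal D_T\ge\dim\mathcal A^{\Sigma_T}-\dim\mathfrak g^{\Sigma_T}-1$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the space of bilinear forms on $\C^m\times\C^n$ modulo the entries of $Q$. These entries are independent, and span a $\Sigma$-module isomorphic to $\Omega$. All modules of $\Sigma$ are self-dual, so
\begin{equation}\label{e:three}
\dim\mathcal A^{\Sigma_T}=\dim\Herm(\mathcal P)^{\Sigma_T}+\dim\Herm(\Omega)^{\Sigma_T}+2\dim_\C(\Omega\otimes\mathcal P)^{\Sigma_T}.
\end{equation}
We compare these three terms with the contributions of $A$, $K$ and $r$. The last contribution is odd in $\mu$, and the first two are even.

\emph{Monomials.} Choose a basis of each $\mathcal B_\alpha$ consisting of $1$, the coordinates of $x$ and $y$, and further forms $\psi$. Extend it to a basis of $\mathcal E_\alpha$. A \emph{place} $\pi$ is a species or a marked block. For a marked block, $\av\phi_\pi$ means $\phi(a_\pi)$.

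Consider monomials in the quantities $\av{\phi\bar\phi'}_\pi$, where $\phi,\phi'$ are basis elements, not both $1$, and each marked block gives at most one factor. By Lemma \ref{l:split} these monomials are linearly independent functions of $(\nu,a_T)$. On $\mathcal N$ their relations are generated by the $g_l$ and the $\bar g_l$. These involve only the moments $\av\phi_\alpha$ and $\av{\bar\phi}_\alpha$ respectively.

Let each of $P$ and $P'$ be a product of basis elements at different blocks. The orbit average of $P\bar P'$ converges to one of our monomials, and the orbit can be read from that monomial. An unmarked block shared by $P$ and $P'$ gives a mixed moment, which the relations do not involve.

\emph{The contribution of $A$.} Modulo the block equations, the bilinear forms have the following basis: $1$, the nonconstant basis elements of $\mathcal B_\alpha$ at one block, and the products of an $x$ and a $y$ from two different blocks. Call their span $\mathcal P_0$.

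By (C2), the relations $g=0$ eliminate $e$ of the moments $\av\psi_\alpha$. In the limit of a bilinear form, such a moment can only occur alone. So the only relations among these limits are the $g_l$ themselves, and passing to the limit is injective on $\mathcal P^{\Sigma_T}$. This holds for any fixed number of marked blocks.

In the limit of $P\bar P'$, a factor $\av\psi_\alpha$ occurs only if $P$ is $\psi$ at an unmarked block not shared with $P'$. So the only relations among the limits of Hermitian forms are the products of a $g_l$ with the conjugate of an invariant bilinear form, together with the conjugates of these products. Their span has the dimension of the invariant part of the kernel of $\mathcal P_0\otimes\overline{\mathcal P_0}\to\mathcal P\otimes\overline{\mathcal P}$. Hence the limits of the forms $A$ span a space of dimension $\dim\Herm(\mathcal P)^{\Sigma_T}$.

\emph{The contribution of $K$.} Suppose that the limit of $K$ equals the limit of some $A$. It is a Hermitian form in $\mu$ which is constant on the unit sphere. So its polarization vanishes on orthogonal pairs $\mu,\mu'$. Pairs for which both vectors satisfy (C3) are dense among the orthogonal pairs.

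Fix such a pair. Use the functions $\lambda_i(\mu,\cdot)$ as basis elements $\phi$, and the functions $\lambda_i(\mu',\cdot)$ as basis elements $\phi'$. By (C3), the resulting monomials remain independent on $\mathcal N$. So the polarization of $K$ vanishes on all pairs $(t\mu,(\lambda_j))$, $(t'\mu',(\lambda'_j))$, with arbitrary $t,t',\lambda_j,\lambda_j'$. Varying $\mu$ and $\mu'$, we see that $K$ is a multiple of $|\mu|^2$. Thus $K$ adds $\dim\Herm(\Omega)^{\Sigma_T}-1$ dimensions.

\emph{The contribution of $r$.} The limit of $\omega\cdot r$ has the form
\[
\mu\cdot r_0+\sum_\pi\av{\lambda(\mu,\cdot)\cdot r_\pi}_\pi .
\]
Here $r_0$ and the $r_\pi$ are limits of bilinear forms. For a species $\pi$, the form $r_\pi$ has one additional marked block, over which the mean is taken. By the injectivity just proved, the families $(r_0,(r_\pi))$ make up a copy of $(\Omega\otimes\mathcal P)^{\Sigma_T}$. We must bound the dimension of the kernel, which is given by
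\begin{equation}\label{e:kernel}
r_0=\sum_\pi\av{\xi_\pi f}_\pi,\qquad\text{where }\xi_\pi=J^{-1}r_\pi .
\end{equation}

We claim that $\xi_\pi f_l\in\mathcal B_\pi$ for all $l$, when the variables other than those of the block in question are held fixed. For a marked block this holds because all other terms of \eqref{e:kernel} are forms in $a_\pi$. For a species, take $\nu$ of full support and add to $\nu_\pi$ a small real measure which annihilates $\mathcal B_\pi$. We stay in $\mathcal N$ and change none of the coefficients of $r_0$ or of any $r_{\pi'}$. So that measure annihilates $\xi_\pi f_l$, and $\xi_\pi f_l\in\mathcal B_\pi+\overline{\mathcal B_\pi}$. Now $\xi_\pi f_l$ lies in the span of $\mathcal E_\pi\cdot\mathcal B_\pi$. The proof of Lemma \ref{l:split} applies without change to this space, whose dimension is also polynomial in $b$, and we take $q$ generic for it as well. So the space meets $\overline{\mathcal B_\pi}$ only in the constants. The claim follows.

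Let $u$ run through the coordinates of the $\av x_{\pi'}$ and $v$ through those of the $\av y_{\pi'}$, omitting $\pi'=\pi$ when $\pi$ is marked. In the block variables $x,y$ we can write
\[
r_\pi=r_{\pi,1}(x,y)+\sum_uu\,r_{\pi,u}(y)+\sum_vv\,r_{\pi,v}(x)+\sum_ww\,r_{\pi,w},
\]
where $1,u,v,w$ are linearly independent functions of the other variables, $r_{\pi,u}$ and $r_{\pi,v}$ are affine, and $r_{\pi,w}$ is constant. By the claim and (C1), Lemma \ref{l:fields} applies to $J^{-1}$ of each coefficient. It shows that
\begin{itemize}
\item $J^{-1}r_{\pi,1}$ is an affine field in $x$ plus an affine field in $y$;
\item $J^{-1}r_{\pi,u}$ is a translation of $x$ plus $\delta_{u\pi}$ times the dilation of $x$, and similarly for $v$ and $y$;
\item $r_{\pi,w}=0$.
\end{itemize}

Put $\delta_{u\pi}=0$ for the omitted pairs. In \eqref{e:kernel}, monomials $u\av\psi_\pi$ arise only from the dilations, which act as the identity on $\mathcal B_\pi/\mathcal B^1_\pi$. Comparing their coefficients, we find that for each $u$ and $l$ the vector $(\delta_{u\pi}f_{l\pi})_\pi$ of $\bigoplus_\pi\mathcal B_\pi/\mathcal B_\pi^1$ lies in the span described in (C2). So $\delta_{u\pi}$ vanishes at marked blocks, by (C1), and takes a single value on all species. The same holds for $v$.

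We count the remaining parameters. Put $\chi=1+\sum_\pi b_\pi$. On the $x$ side, a marked block has $b_\pi\chi$ parameters, a species has $b_\pi\chi+b_\pi^2$, and the common dilations have $\chi-1$. The total is
\[
\chi^2-1+\sum_\alpha b_\alpha^2=\dim_\C\mathfrak{sl}_m(\C)^{\Sigma_T}.
\]
The $y$ side gives $\dim_\C\mathfrak{sl}_n(\C)^{\Sigma_T}$. So the kernel has real dimension at most $\dim\mathfrak g^{\Sigma_T}$. Adding the three contributions and using \eqref{e:three} finishes the proof.
\end{proof}

\begin{prop}\label{p:points}
Let $M=\dim\mathcal D_\emptyset$. There are $\nu_1,\dots,\nu_M\in\mathcal N$ of full support, and unit vectors $\mu_1,\dots,\mu_M$, with the following properties.
\begin{enumerate}
\item[(a)] The map $\Psi\mapsto(\Psi^\infty(\nu_i,\mu_i))_i$ sends $\mathcal V_\emptyset$ onto $\R^M$.
\item[(b)] For $|T|\le4$, the map $\Psi\mapsto(\Psi^\infty(\nu_i,\mu_i,a_T))_{i,a_T}$ has rank at least $\dim\mathcal D_T$ on $\mathcal V_T$.
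\item[(c)] The $\nu_i$ are affinely independent, and no other integer affine combination of them lies in $\mathcal N$.
\end{enumerate}
\end{prop}

\begin{proof}
Our functions are analytic on a connected manifold of pairs $(\nu,\mu)$. So (a) holds for generic pairs.

A function in $\mathcal D_T$ which does not depend on $a_T$ equals its mean over $a_T$, and so lies in $\mathcal D_\emptyset$. The codimension of $\mathcal D_\emptyset$ in $\mathcal D_T$ is at most the number of orbits of monomials which involve a marked block. This number is $O(b(Rb)^3)$. On the other hand $M\ge(Rb)^4$, because of the monomials $\av x\av y\av{\bar x}\av{\bar y}$. So the codimension is at most $M$ for large $b$. Hence, for generic pairs, a function which is independent of $a_T$ at all $M$ pairs lies in $\mathcal D_\emptyset$. Together with (a) this gives (b).

We also have $M=O((Rb)^4)$, so we can pick $M$ solutions outside $Z'$. Choose the $\nu_i$ so that the matrix of their weights at these solutions is $\delta$ times a matrix very close to the identity, with $\delta>0$ small. This is a nonempty open condition. If $\sum k_i\nu_i\in\mathcal N$, then this matrix maps $k$ to a nonnegative vector. So $k_i\ge-\frac1{2M}\max_j|k_j|$ for all $i$. If also $\sum k_i=1$, this forces $\max_j|k_j|<2$. For integer $k$ we conclude that $k\ge0$, so $k$ is a standard basis vector.
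\end{proof}

\subsection{Prescribing the Approximate Solutions}

We use the following theorem of P. Yang \cite{Yang}, which extends a theorem of Shah \cite{Shah}. It is Corollary 5.11 of the arXiv version, for the group $SL_D(\R)$. In this case weakly unstable Schubert varieties lie in weakly constraining pencils, which is what (A) excludes.

\begin{theo}[Yang]\label{t:yang}
Let $\varphi$ be an analytic map from a compact interval to the real $k\times(D-k)$ matrices. Put $a(t)=\operatorname{diag}(t^{D-k}I_k,t^{-k}I_{D-k})$, and let $Y_0$ be the row space of $(I_k\ 0)$. Assume the following.
\begin{enumerate}
\item[(A)] For every subspace $0\ne Y\ne\R^D$, some matrix $(I_k\ \varphi(\vartheta))$ has rank greater than $k\dim Y/D$ on $Y$.
\item[(B)] The row spaces of these matrices do not all lie in a set $Y_0Fg$, where $g\in SL_D(\R)$ and $F$ is a proper reductive algebraic subgroup containing all $a(t)$.
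\end{enumerate}
Then, for $\vartheta$ uniformly distributed and $t\to\infty$, the lattices
\[
a(t)\begin{pmatrix}I_k&\varphi(\vartheta)\\0&I_{D-k}\end{pmatrix}\mathbb Z^D
\]
become equidistributed in the space of unimodular lattices.
\end{theo}

When $q$ varies slightly, we identify the solution sets by continuity.

\begin{prop}\label{p:near}
Let $\theta_1,\dots,\theta_M\in\C^e$ and $C>\max|\theta_i|$. There are numbers $\eta=\eta_s>0$ with $\eta s^2\to0$, and data $(q,f)$ depending on $s$ and converging to the data already chosen, with the following property. For large $s$, exactly $M$ types of configurations satisfy $|g|\le C\eta$. The $i$th of them converges to $\nu_i$, and on it $g/\eta\to\theta_i$.
\end{prop}

\begin{proof}
Consider the real vectors indexed by the disjoint union of the $Z_\alpha$ which have sum zero on each $Z_\alpha$. Choose an integer basis, so that they form $\R^D$ with $D=\sum(|Z_\alpha|-1)$. Put $\tilde f_\alpha=(s/s_\alpha)f_\alpha$. Changing the multiplicities in a configuration by $k\in\mathbb Z^D$ changes $g$ by $\tilde fk/s$, where $\tilde fk=\sum_ak_a\tilde f(a)$.

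The real $2e\times D$ matrix $\tilde f$ is an analytic and algebraic function of the real coordinates $u$ of $(q,\tilde f)$. At the base point $u^0$, given by $q_\alpha$ and $f_\alpha/w_\alpha$, it has rank $2e$. After ordering the basis we can write $\tilde f=P(u)(I\ \varphi(u))$ near $u^0$. Restrict $u$ to the curve with coordinates $u^0_r+\exp(c_r\vartheta)-1$, where the $c_r$ are rationally independent. No nonzero polynomial, and hence no nonzero analytic algebraic function, vanishes on an arc of this curve. So it is enough to check (A) and (B) for the whole family.

\emph{Condition (A).} We prove it for complex subspaces $Y\subset\C^D$. Over $\C$ the rows are the $\tilde f_l$ and their conjugates, and for the generic rank we may vary these $2e$ rows independently. Let $t_*=\max(|Z_\alpha|-1)$. An echelon basis of $Y$ has leading components in at least $\dim Y/t_*$ different species.

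A nonzero vector of sum zero on $Z_\alpha$ cannot annihilate $\mathcal B_\alpha$ for all nearby $q_\alpha$. By monodromy all its permutations would do so, and $\mathcal B_\alpha$ would consist of constants. The same holds for $\overline{\mathcal B_\alpha}$. By supporting different rows on different leading species, we thus obtain a nonsingular triangular minor. So the generic rank on $Y$ is at least $\min(2e,\dim Y/t_*)$. As $D\ge Rt_*>2et_*$, this exceeds $2e\dim Y/D$ when $0\neq Y\neq\C^D$.

\emph{Condition (B).} Suppose that it fails, and conjugate $F$ by $g$. The complexified orbit is a finite union of flag varieties, so it is Zariski closed and contains the row spaces of the whole family. Each row space is then an eigenspace of a conjugate of $a(t)$ in the complexified group. Let $\mathfrak f$ be the Lie algebra of that group.

If $\mathfrak f$ were reducible, it would preserve a decomposition $\C^D=Y_1\oplus Y_2$. The ranks on $Y_1$ and $Y_2$ would add up to $2e$, against what we just proved. So $\mathfrak f$ is irreducible.

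The grading defined by $a(t)$ identifies the tangent space of the orbit with an off-diagonal block of $\mathfrak f$. A holomorphic variation of $\tilde f_1$ changes only one row, and it can be chosen outside the row space. So $\mathfrak f$ contains an operator of rank one. An irreducible subalgebra of $\mathfrak{sl}_D(\C)$ with such an operator is $\mathfrak{sl}_D$ or $\mathfrak{sp}_D$ \cite{GQS}. The first is excluded because $F$ is proper. The second is excluded by the spectrum of $a(t)$, since $D\ne4e$.

\emph{Choice of the lattice.} Let $k''$ denote the last $D-2e$ coordinates of $k$, and put $\eta=c_0s^{-D/(2e)}$. The lattice
\[
\Gamma_s=\big\{\big(\tilde fk/(s\eta),\,k''/s\big):k\in\mathbb Z^D\big\}
\]
is a lattice as in Theorem \ref{t:yang}, up to a constant scalar and the matrix $P(u)$. Apply the theorem to shorter and shorter arcs at $u^0$. Given any lattice $\Gamma$, we can choose $c_0$ and $u\to u^0$ so that $\Gamma_s\to\Gamma$ as $s\to\infty$.

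Let $\mathcal N_0$ be the direction space of $\mathcal N$. We identify it with $\R^{D-2e}$ by $\dot\nu\mapsto((w_\alpha\dot\nu_\alpha)_\alpha)''$. Let $\Gamma$ be generated by the vectors $(\theta_i-\theta_1,\nu_i-\nu_1)$ and by a very large multiple of a basis of a complementary subspace. By Proposition \ref{p:points}(c), the coset $(\theta_1,\nu_1)+\Gamma$ meets the compact set $\{|\theta|\le C\}\times\mathcal N$ exactly in the points $(\theta_i,\nu_i)$.

Finally choose types converging to $\nu_1$. Change the constant terms of $f$ by $o(1)$, so that $g=\eta\theta_1$ on these types. This does not affect $\Gamma_s$. Every limit of types with $|g|\le C\eta$ lies in $\mathcal N$, and the $\nu_i$ have full support. So the statement follows from $\Gamma_s\to\Gamma$.
\end{proof}

\subsection{The Witness}

\begin{prop}\label{p:witness}
For all large $s$ there is a rigid witness.
\end{prop}

\begin{proof}
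\emph{The starting point.} Let $B(z)$ be the sum, over the $\Sigma$-orbits of bilinear monomials, of the orbit averages of their squared moduli. It is positive definite in $x\otimes y$. For small $\epsilon>0$ put
\[
\Psi_0=-|\mu|^2-\epsilon\|\omega\|^2-|x_0y_0|^2+\epsilon B(z)\in\mathcal V_\emptyset .
\]
Every orbit average used in $\mathcal V_\emptyset$ is bounded by $B+\|\omega\|^2$, by the inequality of the arithmetic and geometric means. So on a neighbourhood of $\Psi_0$ which does not depend on $s$,
\begin{equation}\label{e:nbhd}
|\Psi-\Psi_0|\le\tfrac\epsilon2\,(B+\|\omega\|^2).
\end{equation}
There $K$ is uniformly comparable to $\|\omega\|^2$.

Multiply each $\mu_i$ by a positive factor, so that the limits of $|\mu|^2+\epsilon\|\omega\|^2$ and of $1-\epsilon B$ agree at $(\nu_i,\mu_i)$. The factors tend to $1$ as $\epsilon\to0$. Fix $\epsilon<1/2$ so small that Proposition \ref{p:points}(a) and (b) still hold. Define
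\[
E_i(\Psi)=\max_\mu\,\big[2\re\,\mu\cdot\theta_i+\Psi^\infty(\nu_i,\mu)\big],
\]
where $\theta_i$ is chosen so that for $\Psi_0$ the maximum is attained at $\mu_i$. Then $E_i(\Psi_0)=0$. The derivative of $E_i$ at $\Psi_0$ is $\dot\Psi\mapsto\dot\Psi^\infty(\nu_i,\mu_i)$. So $(E_1,\dots,E_M)$ is a submersion at $\Psi_0$.

Take $\eta$ and $(q,f)$ from Proposition \ref{p:near}, with a constant $C$ specified below. For $\Psi$ satisfying \eqref{e:nbhd} put
\[
W_\Psi(z)=\max_\omega\,\big[2\eta^{-1}\re\,\omega\cdot Q(z)+\Psi(z,\omega)\big].
\]
The maximizer $\hat\omega(z)$ is a conjugate-linear function of $x\otimes y$. Hence $W_\Psi$ is a $\Sigma$-invariant Hermitian form in $x\otimes y$.

\emph{Where it can fail to be positive.} By \eqref{e:nbhd},
\[
W_\Psi\ge\tfrac12\eta^{-2}\|Q\|^2-|x_0y_0|^2+\tfrac\epsilon2B .
\]
Suppose that $W_\Psi\le0$ at a nonzero product vector. Then $x_0y_0\ne0$, and in the chart $\|Q\|\le2\eta$. In particular $|q_\alpha(z_j)|\le2\eta\sqrt s\to0$ for all $j$. The block equations have only nondegenerate solutions, and none outside the chart. So $z=a+\eta\zeta$ for a configuration $a$, with $\|\zeta\|\le C$ and $|g(a)|\le C\eta$. Here $C$ depends only on the limiting data, and we enlarge it so that $C>\max|\theta_i|$. Thus $a$ has one of the $M$ prescribed types.

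\emph{The local minima.} Let $a$ have the $i$th type. On any fixed ball for the norm $\|\zeta\|$ we have $|\zeta_j|=O(\sqrt s)$. On such a ball, $W_\Psi(a+\eta\zeta)$ differs by $O(\eta s)$ in the $C^2$ norm from
\[
\max_\omega\Big[2\re\Big(\mu\cdot\frac{g(a)}\eta+\sum_\alpha\frac1{s_\alpha}\sum_{j\in\alpha}\big(\mu\,df_\alpha(a_j)+\lambda_jJ(a_j)\big)\zeta_j\Big)+\Psi(a,\omega)\Big].
\]
This is a quadratic function of $\zeta$. It is strongly convex, uniformly in $s$, and its minimizer is bounded. Minimizing over $\zeta$ imposes $\lambda_j=\lambda(\mu,a_j)$, so its minimum converges to $E_i(\Psi)$.

Fix a large enough ball, of radius greater than $C$. For large $s$, the function $W_\Psi(a+\eta\zeta)$ has a unique minimum on it. The minimum value $E_{i,s}(\Psi)$ depends only on the type of $a$, is continuous in $\Psi$, and converges to $E_i(\Psi)$ uniformly. Since the limit is a submersion, Brouwer's theorem gives $\Psi_s\to\Psi_0$ with $E_{i,s}(\Psi_s)=0$ for all $i$.

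So $W=W_{\Psi_s}$ is a witness. It has one zero $z$ near each configuration $a$ of a prescribed type, and no others. At the zeros of the $i$th type, uniformly in $j$,
\begin{equation}\label{e:conv}
z_j-a_j\to0,\qquad\hat\mu\to\mu_i,\qquad\hat\lambda_j-\lambda(\mu_i,a_j)\to0 .
\end{equation}

\emph{The span of the zeros.} Let $\mathcal I\subset\mathcal A^*$ be the $\Sigma$-module of functionals which vanish at all zeros of $W$. Let $|T|\le4$. For $\dot\Psi\in\mathcal V_T$, the function $\dot\Psi(z,\hat\omega(z))$ is a $\Sigma_T$-invariant Hermitian form in $x\otimes y$. By \eqref{e:conv}, its values at the zeros converge to the numbers $\dot\Psi^\infty(\nu_i,\mu_i,a_T)$. Every $a_T$ occurs, because $\nu_i$ has full support. Propositions \ref{p:rank} and \ref{p:points}(b) now give, for large $s$,
\begin{equation}\label{e:ideal}
\dim\mathcal I^{\Sigma_T}\le1+\dim\mathfrak g^{\Sigma_T}.
\end{equation}

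The complexification of $\mathcal A^*$ has a basis of monomials, each fixed by some $\Sigma_T$ with $|T|\le4$. So every nonzero subquotient of $\mathcal A^*$ has a nonzero vector fixed by some such $\Sigma_T$.

A nonzero invariant Hermitian form in $x$ alone, multiplied by $|y_0|^2$, has a nonzero limit in $\mathcal D_T$. This limit does not depend on $\mu$, and by Proposition \ref{p:points}(b) it is nonzero at some $(\nu_i,a_T)$. Hence, for large $s$, no nonzero Hermitian form in $x$ alone vanishes at all zeros of $W$. The same holds for $y$.

Suppose that $W\circ\xi\in\R W$ with $\xi\in\mathfrak g$. Then $e^{t\xi}$ fixes each of the finitely many zeros, so their factors are eigenvectors of the components of $\xi$. The projectors on the eigenvectors of a nonscalar matrix span a proper subspace. By the previous paragraph, $\xi=0$.

By \eqref{e:der}, $\mathcal I$ therefore contains a copy of the module $\R\oplus\mathfrak g$. By \eqref{e:ideal} the quotient has no nonzero vector fixed by any $\Sigma_T$ with $|T|\le4$, so it is zero. The zeros of $W$ span a space of dimension $N-\gamma-1$.
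\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Propositions \ref{p:witness} and \ref{p:reduce} give the required state for all large $m$ with $m\le n\le\kappa m$. In this range the hypothesis of part (a) holds for large $m$. Hence $L(m,n)=L_0$.
\end{proof}

\section{Comparison with Other Approaches and Conclusions}\label{s:conclusions}

Lower bounds from nonnegative forms with finitely many zeros are an established method. Ha and Kye \cite{HK,HK2} used simplicial faces and witnesses in this way for small quantum systems. For completely positive matrices \cite{BSU} and for truncated moment problems \cite{dDK}, the method shows that Carath\'eodory's bound is asymptotically sharp.

A plain sum of squares cannot give the exact value, because each of its equations produces many functionals that vanish on its zeros. The construction of section \ref{s:up} uses approximate solutions instead. At the zeros of our witness the equations take small nonzero values, determined by the multipliers, and these values supply the missing dimensions. The equidistribution theorem of \cite{Yang} is what allows us to prescribe all of them at once.

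For the upper bound, the relation \eqref{e:der} is familiar in conic optimization as a bilinear complementarity condition \cite{RNPA}. Saving a point through connectedness goes back to Fenchel, and to Hanner and R{\aa}dstr\"om \cite{HR}. Section \ref{s:down} accumulates the first saving along a chain of faces, and adds the second by a degree argument.

In the language of \cite{HMC}, the outcome is that a separable state of a large $d\otimes d$ system always lies in an invariant polytope with at most $(d^4-4d^2+3)^2$ vertices, and that for some states no smaller invariant polytope will do. In particular the invariant polytope cannot in general be a simplex.

The upper bound has an explicit range of validity, but our proof gives no numerical value for the threshold $m_0$ in the lower bound. The exact value of $L(m,n)$ remains open for small systems such as $3\otimes3$, and for systems in which one dimension is much larger than the other.

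\end{document}
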